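\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{say}[prop]{}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\KK}{\mathbb K}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
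\DeclareMathOperator{\rank}{rank}

\title[The Monodromy Conjecture for Schubert Varieties]
{The Monodromy Conjecture for Schubert Varieties in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the monodromy conjecture of Igusa, Denef and Loeser for the ideal of every Schubert variety in a Grassmannian, and for all sums of products of such ideals.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the Grassmannian of $r$-planes in $n$-space, regarded as a scheme over $\ZZ$, and fix a complete flag. Let $\fa$ be the ideal sheaf of a proper Schubert subvariety or, more generally, a sum of products of such ideal sheaves. Given a non-archimedean local field $\KK$ with residue field $\FF_q$ and a point $x\in G(\FF_q)$, Igusa's zeta function of $\fa$ at $x$ is
\[
Z(T)=\sum_{N\ge 0}\mu(\ord\fa=N)\,T^N,\qquad T=q^{-s},
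\]
where $\mu$ is the natural probability measure on the points of $G(\cO_\KK)$ that reduce to $x$. The monodromy conjecture predicts that $\exp(2\pi i\operatorname{Re}s_0)$ is an eigenvalue of the monodromy of $\fa$ over $\CC$ whenever $s_0$ is a pole. It has motivic and topological versions as well. See \cite{De,DL} for hypersurfaces and \cite{VV,MVV} for ideals.

The Schubert variety of a rectangular partition is locally a generic determinantal variety, and for these the conjecture was proved by Chen and Zuo \cite{CZ}. The purpose of this paper is to prove it for all partitions. As usual, a resolution offers too many candidate poles. For instance, on the Grassmannian of $2$-planes in $5$-space, the resolution constructed below gives the Schubert divisor the candidate $-5/2$, although its only eigenvalue is $1$.

The proof has four steps. First, we blow up all Schubert varieties in order of increasing dimension. The strata of the resulting resolution are indexed by chains of Schubert cells, and the zeta functions at the various cells form an eigenvector of a triangular matrix. Second, intertwining operators from the Hecke algebra show that only chains with \emph{rigid} steps can produce a pole. Third, we deform such a chain to one of a simple kind, which we call a \emph{vertex}. Finally, every stratum has non-negative Euler characteristic, and we use this to show that the eigenvalues attached to a vertex do not cancel. The result is the following.

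\begin{theo}\label{main}
Let $\fa$ be a sum of products of ideals of Schubert varieties in $G$, and let $C$ be a Schubert cell. There is a finite set $\cP$ of pairs $(A,N)$ of positive integers with the following properties.
\begin{enumerate}
\item For $(A,N)\in\cP$, every $N$-th root of unity is a monodromy eigenvalue of $\fa$ at points arbitrarily close to any given point of $C(\CC)$.
\item For every non-archimedean local field and every $x\in C(\FF_q)$, each pole of Igusa's zeta function of $\fa$ at $x$ has real part $-A/N$ for some $(A,N)\in\cP$.
\item The local motivic zeta function of $\fa$ at a point of $C(\CC)$, over the completed Grothendieck ring, is a polynomial in $T$ divided by a product of factors $1-\LL^{-a}T^b$ with $a/b\in\{A/N:(A,N)\in\cP\}$. Every pole of the local topological zeta function is one of the numbers $-A/N$.
\end{enumerate}
\end{theo}

In particular, the conjecture holds for all mixed one-sided ladder determinantal ideals, that is, for the ideals of vexillary matrix Schubert varieties (Corollary \ref{ladder}).

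Earlier cases of the conjecture for ideals include ideals in two variables \cite{VV}, monomial ideals \cite{HMY} and certain monomial curves \cite{MVV}. Docampo \cite{Do} computed zeta functions of determinantal varieties. Besides \cite{CZ}, results of determinantal type have been obtained for maximal minors \cite{LRWW}, for Pfaffians \cite{LRWW,CSXZ}, and for symmetric and Hankel determinants \cite{LZ,Doan}. The closest work on general Schubert varieties is that of Docampo and Nigro \cite{DN}. They stratify the arc space of $G$ by plane partitions and use this to compute log canonical thresholds. Our chains of cells are the level sets of their plane partitions.

Our resolution follows the pattern of Vainsencher's complete collineations \cite{Va} and of the conical blowups of MacPherson and Procesi \cite{MP}. Hu, Lin and Shao \cite{HLS} apply that pattern to resultant matrices, and obtain from it a recursion for Hodge polynomials. The intertwining operators in Section \ref{sec:cancel} are the standard ones, familiar from the study of Casselman's basis \cite{BN}. The normal form proved there is modelled on the strong linkage principle for Verma modules.

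We do not prove the strong form of the conjecture, which asks that the poles be roots of the Bernstein--Sato polynomial. By \cite{BMS}, Theorem \ref{main} gives this only modulo $\ZZ$.

Euler characteristics, denoted by $\chi$, and monodromy always refer to complex points.

\section{Conventions and Terminology}

\begin{say}
Let $\cS$ be the set of $r$-element subsets of $\{1,\dots,n\}$, and let $S_0=\{n-r+1,\dots,n\}$. For $S\in\cS$ put
\[
h_d(S)=\#\{i\in S: i\le d\},\qquad c(S)=\sum_{i\in S_0}i-\sum_{i\in S}i .
\]
Write $S\ge S'$ if $h_d(S)\ge h_d(S')$ for all $d$. Thus $S_0$ is the least element.

A \emph{move} $a\to b$, with $a<b$, replaces an element $a\in S$ by an element $b\notin S$. It \emph{crosses} $d$ if $a\le d<b$. It lowers $c$ by $b-a$, lowers $h_d$ by one if it crosses $d$, and leaves the other $h_d$ unchanged.
\end{say}

\begin{say}
Let $F_d$ be the span of the first $d$ basis vectors $\epsilon_1,\dots,\epsilon_d$, and let $B$ be the stabilizer of this flag. The Schubert cell
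\[
C_S=\{V:\dim(V\cap F_d)=h_d(S)\text{ for all }d\}
\]
has codimension $c(S)$. Its closure $\Omega_S$ is the union of the $C_{S'}$ with $S'\ge S$. The union $G_S$ of the $C_{S'}$ with $S'\le S$ is open.

For $1\le d<n$ and $\theta\ge h_d(S_0)$, let $I_{d,\theta}$ be the ideal of minors of size $d-\theta$ of $F_d\to\cO^n/V$. Minors of size $\le0$ generate the unit ideal. The ideal $I_{d,\theta}$ defines the locus $\dim(V\cap F_d)>\theta$, and the ideal of any proper Schubert subvariety is a sum of such ideals \cite{Fu}. So we may write
\[
\fa=J_1+\dots+J_m,
\]
where each $J_k$ is a product of ideals $I_{d,\theta}$. We call these the \emph{factors} of $J_k$ and count them with multiplicity. Put
\[
e_{d,\theta}(S)=\max\{h_d(S)-\theta,0\}.
\]
Let $e_k(S)$ be the sum of the $e_{d,\theta}(S)$ over the factors of $J_k$, and let $e=(e_1,\dots,e_m)$.
\end{say}

\begin{say}\label{chart}
The standard chart $U_S\subset G_S$ consists of the planes spanned by vectors $\epsilon_i+\sum_{j\notin S}x_{ji}\epsilon_j$, $i\in S$. Translation in the coordinates $x_{ji}$ with $j<i$ is effected by elements of $B$. Hence
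\[
U_S=C_S\times\cN_S,
\]
where $\cN_S$ is the affine space with coordinates $x_{ji}$, $j>i$. The slice $\cN_S$ is the orbit of the origin under the lower triangular group.

Let $x_{[d]}$ be the matrix $(x_{ji})_{i\le d<j}$, with $i\in S$ and $j\notin S$. On $U_S$ we have $\dim(V\cap F_d)=h_d(S)-\rank x_{[d]}$, and $I_{d,\theta}$ is generated by the minors of size $h_d(S)-\theta$ of $x_{[d]}$. In particular, \emph{$I_{d,\theta}$ is generated by forms of degree $e_{d,\theta}(S)$ on $\cN_S$.}

Each $\cN_S\cap C_{S'}$ is a cone. By Gaussian elimination it is a disjoint union of products of tori and affine spaces over $\ZZ$. So its class is a polynomial in $\LL$, and we denote by $R(S,S')$ its number of $\FF_q$-points. We have $R(S,S)=1$, and $R(S,S')=0$ unless $S\ge S'$.
\end{say}

\begin{say}\label{verdier}
Let $Y$ be the blowup of $G_\CC$ along $\fa$, and let $f$ be a local equation of the exceptional divisor. The \emph{monodromy eigenvalues} of $\fa$ at $x\in G(\CC)$ are the eigenvalues of monodromy on the stalks of the nearby cycles $\psi_f\CC_Y$ at the points of $Y$ over $x$. This is Verdier's notion \cite{Ve}, as used in \cite{VV}. Normalization is finite and is an isomorphism off the exceptional divisor, so we may replace $Y$ by its normalization.
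\end{say}

\section{The Resolution and the Zeta Function}

\subsection{The successive blowups}

\begin{say}
List the subsets $S\ne S_0$ so that $c(S)$ is non-increasing, and blow up the strict transforms of the $\Omega_S$ in this order. Let $W\to G$ be the result, and let $E_S\subset W$ be the divisor created by the blowup of $\Omega_S$. For $\cC\subset\cS\setminus\{S_0\}$, let $E_\cC^\circ$ be the set of points that lie on $E_S$ exactly for $S\in\cC$.
\end{say}

\begin{prop}\label{resolution}
The scheme $W$ is smooth over $\ZZ$, and $\bigcup E_S$ is a relative simple normal crossings divisor. Moreover:
\begin{enumerate}
\item $I_{d,\theta}\cO_W=\cO_W(-\sum_S e_{d,\theta}(S)E_S)$ and $K_{W/G}=\sum_S(c(S)-1)E_S$.
\item $E^\circ_\cC$ is empty unless $\cC$ is a chain $S^1>\dots>S^l$. In that case put $S^{l+1}=S_0$. Then $E_\cC^\circ$ is a product of $C_{S^1}$ with a scheme whose class, over any field, is $\prod_{a=1}^l[\PP(\cN_{S^a}\cap C_{S^{a+1}})]$.
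\end{enumerate}
\end{prop}

\begin{proof}
We prove the statements over $U_S$ by induction on $c(S)$. They are trivial for $S=S_0$. For $S\neq S_0$, the first center that meets $U_S$ is $C_S$. Put $U_S^*=U_S\setminus C_S$. The map
\[
\Aff^1\times U_S^*\longrightarrow \operatorname{Bl}_{C_S}U_S,\qquad (u,(v,x))\mapsto (v,ux)\qquad (v\in C_S,\ x\in\cN_S\setminus 0),
\]
is a $\Gm$-torsor. It pulls the exceptional divisor back to $\{u=0\}$. By \ref{chart}, it pulls the strict transform of $\Omega_{S'}$ back to $\Aff^1\times(\Omega_{S'}\cap U_S^*)$, and $I_{d,\theta}$ back to $u^{e_{d,\theta}(S)}I_{d,\theta}$. Blowing up commutes with flat base change, so
\[
W|_{U_S}=(\Aff^1\times W|_{U_S^*})/\Gm .
\]
The set $U_S^*$ is covered by the charts $U_{S'}$ with $S'<S$. Smoothness, normal crossings, the formula for the ideals and the chain condition now follow by induction. The generic point of $E_S$ comes from blowing up a smooth center of codimension $c(S)$, which gives $K_{W/G}$.

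Let $S^1=S$. The stratum $E_\cC^\circ$ is a product over $C_S$, because a subgroup of $B$ acts simply transitively on $C_S$. By the displayed formula, its fiber maps to $\PP(\cN_S\cap C_{S^2})$. This map is Zariski locally trivial, with the same fiber as $E^\circ_{\cC\setminus\{S\}}\to C_{S^2}$. This proves (2).
\end{proof}

\begin{coro}\label{euler}
We have $\chi(E_\cC^\circ)=1$ if each step $S^a>S^{a+1}$, $1\le a\le l$, is a single move, and $\chi(E_\cC^\circ)=0$ otherwise.
\end{coro}

\begin{proof}
The fixed points of the diagonal torus on $\PP(\cN_S)$ are the coordinate points. The one for $x_{ba}$ lies in the cell obtained from $S$ by the move $a\to b$.
\end{proof}

\subsection{The zeta function as an eigenvector}

\begin{say}
Fix $\KK$. For $x\in C_S(\FF_q)$ put
\[
Z_S(z)=\sum_{v\in\ZZ_{\ge0}^m}\mu(\ord J_k=v_k\text{ for all }k)\,z^v,
\qquad w(S)=q^{-c(S)}z^{e(S)} .
\]
Denef's formula (\cite{De}, and \cite{VZ} for ideals) is the change of variables formula for a resolution with good reduction. For $W$ it says that $Z_S$ is the sum over $\cC$ of the number of $\FF_q$-points of $E^\circ_\cC$ above $x$, multiplied by $\prod_{S'\in\cC}(q-1)w(S')/(1-w(S'))$. By Proposition \ref{resolution},
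\[
Z_S=\sum_{S=S^1>\dots>S^{l+1}=S_0}\ \prod_{a=1}^l\frac{w(S^a)R(S^a,S^{a+1})}{1-w(S^a)} .
\]
For any function $w$ on $\cS$, define the triangular matrix
\[
M_w(S,S')=w(S)R(S,S').
\]
Its diagonal is $w$. The formula above says that the vector $Z=(Z_S)$ is the solution of
\begin{equation}\label{eigen}
M_wZ=Z,\qquad Z_{S_0}=1.
\end{equation}
\end{say}

\begin{say}\label{family}
We will vary the weights in the larger family
\[
w(S)=z^{e(S)}\prod_{i\in S}y_i\Big/\prod_{i\in S_0}y_i,\qquad (y,z)\in(\CC^*)^n\times(\CC^*)^m .
\]
Equation \eqref{eigen} then defines rational functions $Z_S(y,z)$. The original weights are those at $y^0=(q,q^2,\dots,q^n)$.
\end{say}

\section{Cancellation of Poles}\label{sec:cancel}

\subsection{Intertwining operators and rigid pairs}

\begin{lemm}\label{intertwine}
Let $\tau$ be the transposition $(d,d+1)$. Suppose that $w(S)=u\,w(\tau S)$ whenever $d\in S$ and $d+1\notin S$, where $u\ne q^{\pm1}$ is a constant. Then $M_w$ and $M_{w\circ\tau}$ are conjugate.
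\end{lemm}

\begin{proof}
Write $M_w=DP$ and $M_{w\circ\tau}=D'P$, where $P(S,S')=q^{-c(S)}R(S,S')$ and $D,D'$ are diagonal. Define operators $H,H'$ on functions on $\cS$ as follows. On the coordinate of a $\tau$-fixed subset both act by $q$. On a pair of coordinates $(S,\tau S)$ with $d\in S$ and $d+1\notin S$, they act by
\[
H=\begin{pmatrix}0&q\\1&q-1\end{pmatrix},\qquad
H'=\begin{pmatrix}q-1&1\\q&0\end{pmatrix}.
\]

We claim that $PH=H'P$. Fix a plane $V$ over $\FF_q$. A function on $\cS$ gives a function of a flag, through the position of $V$ relative to that flag. The operator $H$ sums over the $q$ other flags that differ from the given one only in dimension $d$. Now consider a second flag, and label the position of $V$ relative to it by the orbits $\cN_S$ of the lower triangular group. The operator $P$ averages over all flags opposite to the second one. In this labelling, $H'$ sums over the $q$ other flags that differ from the second one only in dimension $n-d$. So the claim is the relation $T_{w_0}T_{s_d}=T_{s_{n-d}}T_{w_0}$ in the Hecke algebra of $\mathrm{GL}_n(\FF_q)$.

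Put $\Theta=(u-1)H+(q-1)$ and $\Theta'=(u-1)H'+(q-1)$. On a pair as above, $D=\operatorname{diag}(qu,1)$ and $D'=\operatorname{diag}(q,u)$, up to a common scalar. Multiplying out gives $\Theta D=D'\Theta'$, and this also holds on the $\tau$-fixed coordinates. Hence $\Theta M_w=M_{w\circ\tau}\Theta$. The eigenvalues of $\Theta$ are $qu-1$ and $q-u$, so $\Theta$ is invertible.
\end{proof}

\begin{say}\label{coupled}
Let $M$ be a matrix that is triangular for the partial order on $\cS$, with diagonal $w$. Suppose that exactly two subsets $S,S'$ have a given weight. We call them \emph{coupled} if $M$ has a nontrivial Jordan block for this eigenvalue. Incomparable subsets are never coupled. If $S>S'$, they are coupled exactly when
\begin{equation}\label{kappa}
\sum_{S=S^1>\dots>S^l=S'}\frac{\prod_{a=1}^{l-1}M(S^a,S^{a+1})}{\prod_{a=2}^{l-1}(w(S')-w(S^a))}\ne0 .
\end{equation}
Both facts follow by solving for the eigenvectors. Note that \eqref{kappa} involves only the interval between $S'$ and $S$.

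In the family \ref{family}, fix $z$. The equation $w(S)=w(S')$ defines a translate of a subtorus of codimension one in $y$. At its general point, no third subset has the same weight. Indeed, three distinct vectors with entries in $\{0,1\}$ are never collinear.
\end{say}

\begin{defi}\label{rigid}
Let $K\subset\{1,\dots,m\}$ and $S>S'$. An integer $d$ is a \emph{$K$-cut} of the pair if some $J_k$ with $k\in K$ has a factor $I_{d,\theta}$ with $h_d(S')<\theta<h_d(S)$.

The pair is \emph{$K$-rigid} if $S'$ can be obtained from $S$ by moves with pairwise distinct endpoints in such a way that the following graph is connected. Its nodes are the moves, and two moves are joined if they cross a common $K$-cut.
\end{defi}

A single move is always $K$-rigid, and a $K$-rigid pair remains rigid when $K$ is enlarged.

\begin{prop}\label{split}
Let $S>S'$, and fix $z$ with $z_k=1$ for $k\notin K$. If $S$ and $S'$ are coupled in $M_w$ for general $y$ with $w(S)=w(S')$, then the pair is $K$-rigid.
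\end{prop}

\begin{proof}
We may assume that $\#(S\setminus S')\ge2$. Suppose that $d$ is not a $K$-cut. Then the functions $e_{d,\theta}$ that occur in $w$ are affine in $h_d$ on the interval between $S'$ and $S$, so their contribution can be absorbed into $y$. By \eqref{kappa}, we may therefore assume that
\[
w(S'')=\text{const}\cdot\prod_{i\in S''}y_i\cdot\prod_{d\text{ a cut}}f_d(h_d(S''))\qquad\text{for all }S''\in\cS,
\]
with some functions $f_d$.

The cuts divide $\{1,\dots,n\}$ into segments. No ratio $y_i/y_j$ is constant on the hypersurface $w(S)=w(S')$, because $\#(S\setminus S')\ge2$. So Lemma \ref{intertwine} applies repeatedly. For every permutation $\tau$ that preserves the segments, $\tau S$ and $\tau S'$ are coupled for the weight $w\circ\tau^{-1}$, which has the same form as $w$. In particular they are comparable. Put $\delta(d)=h_d(\tau S)-h_d(\tau S')$.

If there is no cut, we can choose $\tau$ with $\delta(1)=1$ and $\delta(3)=-1$, which is a contradiction. So let $d_1<\dots<d_p$ be the cuts. The values $\delta(d_j)\ge2$ do not depend on $\tau$. Hence $\delta\ge0$ everywhere, for every $\tau$.

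Choose $\tau$ so that in each segment the elements of $S'\setminus S$ are placed first. Since $\delta\ge0$, the first segment contains no element of $S'\setminus S$, and the last contains no element of $S\setminus S'$. Moreover, if $(d_j,d_{j+1}]$ contains $n_j$ elements of $S'\setminus S$, then $n_j\le\delta(d_j)$.

We claim that $n_j<\delta(d_j)$. Otherwise $\delta(d)=0$ for some $d$ with $d_j<d<d_{j+1}$. All subsets between $\tau S'$ and $\tau S$ then have the same $h_d$. For two such subsets, the points counted by $R$ satisfy $x_{[d]}=0$. These planes are direct sums of a plane in $F_d$ and a plane in the span of the remaining basis vectors. Thus, on this interval, the matrix is a tensor product of two triangular matrices, one for the positions $\le d$ and one for the positions $>d$. The equation of the hypersurface involves variables $y_i$ on both sides of $d$. So at its general point each of the two matrices has distinct diagonal entries, and their tensor product is diagonalizable. This contradicts coupling and proves the claim.

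Now return to $S$ and $S'$. Going from left to right, match each element of $S'\setminus S$ with an unmatched element of $S\setminus S'$ in an earlier segment. This is possible, since $\delta(d_j)$ unmatched elements are available on entering the segment after $d_j$. Every resulting move crosses a cut. By the claim, for each $j<p$ some move crosses both $d_j$ and $d_{j+1}$. So the graph is connected.
\end{proof}

\subsection{A local normal form}

\begin{say}\label{mobius}
Fix $\zeta\in(\CC^*)^m$, and let $\cO$ be the local ring of the torus of \ref{family} at $(y^0,\zeta)$. In this subsection $K$ and $K'$ range over the sets that contain $K_\zeta=\{k:\zeta_k\ne1\}$.

For $f\in\cO$, let $f|_K\in\cO$ be obtained by substituting $z_k=1$ for $k\notin K$. Then
\[
f=\sum_Kf^{(K)},\qquad f^{(K)}=\sum_{K'\subset K}(-1)^{\#(K\setminus K')}f|_{K'} .
\]
The component $f^{(K)}$ is divisible by $\prod_{k\in K\setminus K_\zeta}(1-z_k^{-1})$, and it is zero if $f|_K=0$.

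A \emph{$K$-chain} is a chain in $\cS$ whose steps are $K$-rigid and whose members all have the same weight at $(y^0,\zeta)$. We write $S\succ_KS'$ if $S>S'$ and a $K$-chain leads from $S$ to $S'$. This relation is transitive.
\end{say}

\begin{prop}\label{normal}
There is a unitriangular matrix $\Gamma$ over $\cO$ such that $M=\Gamma^{-1}M_w\Gamma$ has the following property. For all $S>S'$ and all $K$, we have $M(S,S')|_K=0$ unless $S\succ_KS'$.
\end{prop}

\begin{proof}
We treat the pairs $S>S'$ in order of increasing $c(S)-c(S')$. Conjugating by the elementary matrix with entry $g$ in position $(S,S')$ adds $g\,(w(S)-w(S'))$ to $M(S,S')$. It changes only entries of longer pairs besides. So suppose that all shorter pairs have been treated. Call $K$ \emph{bad} if $S\not\succ_KS'$. A subset of a bad set is bad.

Let $K$ be bad. We claim that $M(S,S')|_K$ is divisible by $(w(S)-w(S'))|_K$. This is clear if the two weights differ at $(y^0,\zeta)$. If they agree there, the pair is not $K$-rigid. Consider the locus where $w(S)=w(S')$ and $z_k=1$ for $k\notin K$. It is irreducible and passes through $(y^0,\zeta)$. By Proposition \ref{split}, at its general point $S$ and $S'$ are not coupled in $M_w$, and hence not in $M$. By induction and transitivity, every term of \eqref{kappa} with $l>2$ vanishes on this locus. So $M(S,S')$ vanishes there too. The equation $w(S)=w(S')$ is reduced, and the claim follows.

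Put $g_K=-M(S,S')|_K/(w(S)-w(S'))|_K$ for bad $K$. Then $g_K|_{K'}=g_{K'}$ for $K'\subset K$. Therefore
\[
g=\sum_{K\text{ bad}}\ \sum_{K'\subset K}(-1)^{\#(K\setminus K')}g_{K'}
\]
satisfies $g|_K=g_K$ for every bad $K$. Conjugating with this $g$ completes the step.
\end{proof}

From now on we set $y=y^0$. For $\cC\subset\cS\setminus\{S_0\}$ and any $K\subset\{1,\dots,m\}$, put
\[
\Phi_{\cC,K}=\prod_{S'\in\cC}\frac1{1-w(S')}\ \prod_{k\notin K}\frac1{1-z_k^{-1}} .
\]

\begin{coro}\label{local}
The function $Z_S(z)/\prod_{k=1}^m(1-z_k^{-1})$ is a linear combination, with coefficients regular at $\zeta$, of fractions $\Phi_{\cC,K}$ such that $K\supset K_\zeta$ and $\cC\cup\{S_0\}$ is a $K$-chain of subsets $\le S$.
\end{coro}

\begin{proof}
By \eqref{eigen}, applied before setting $y=y^0$,
\[
Z_S=\sum_{S\ge S^1>\dots>S^{l+1}=S_0}\Gamma(S,S^1)\,
\frac{\prod_{a=1}^lM(S^a,S^{a+1})}{\prod_{a=1}^l(1-w(S^a))}.
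\]
Decompose each numerator as in \ref{mobius}. Its $K$-component is zero unless $S^a\succ_KS^{a+1}$ for all $a$. In that case the chain can be refined to a $K$-chain, and we multiply the numerator and the denominator by the missing factors. Now set $y=y^0$ and divide by $\prod_k(1-z_k^{-1})$. The factors with $k\in K_\zeta$ are units, and those with $k\in K\setminus K_\zeta$ cancel.
\end{proof}

\subsection{The poles that remain}

\begin{defi}\label{critical}
A real number $\alpha$ is \emph{critical} for $S$ if there are a set $K$, a chain $S\ge S^1>\dots>S^{l+1}=S_0$ with $K$-rigid steps, numbers $\gamma_1,\dots,\gamma_l\ge0$, and a vector $\sigma\in\RR^m$ supported on $K$, such that
\begin{enumerate}
\item $c(S^a)+\sigma\cdot e(S^a)=0$ for all $a$, and $\alpha=\sum_k\sigma_k$;
\item $\sum_a\gamma_ae_k(S^a)\ge1$ for all $k$, with equality for $k\in K$.
\end{enumerate}
\end{defi}

In this situation $l\ge1$, so $\sigma\neq0$ and $K$ is not empty.

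\begin{prop}\label{poles}
Let $x\in C_S(\FF_q)$. The real part of every pole $s_0$ of Igusa's zeta function $Z(T)$ of $\fa$ at $x$ is critical for $S$.
\end{prop}

\begin{proof}
Expand functions in Laurent series on the torus $|z_1|=\dots=|z_m|=1+\eta$, with $\eta>0$ so small that $|w(S')|<1$ there for all $S'\ne S_0$. Let $\Delta(f)$ be the power series in $T$ whose $N$-th coefficient is the coefficient of $(z_1\cdots z_m)^N$ in $f$. Since $\ord\fa=\min_k\ord J_k$,
\[
\Delta\Big(\frac{Z_S(z)}{\prod_k(1-z_k^{-1})}\Big)=\sum_{N\ge0}\mu(\ord\fa\ge N)\,T^N=\frac{1-TZ(T)}{1-T}.
\]
So it suffices to locate the poles of the left side.

Call $-\sum_{S'\in\cC}\gamma_{S'}c(S')$ an \emph{exponent} of $\Phi_{\cC,K}$ if $\gamma_{S'}\ge0$ and $\sum\gamma_{S'}e_k(S')\ge1$ for all $k$, with equality for $k\in K$. For $v\in\ZZ^m$, the series $\Delta(z^v\Phi_{\cC,K})$ is the sum of $q^{-\sum\gamma_{S'}c(S')}T^N$ over the non-negative integer solutions $(\gamma,j,N)$ of
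\[
v_k+\sum_{S'\in\cC}\gamma_{S'}e_k(S')-j_k=N\quad(1\le k\le m),\qquad j_k=0\quad(k\in K).
\]
The generating function of the non-negative solutions of a linear system is rational. Its denominator is a product of factors indexed by nonzero non-negative solutions of the homogeneous system \cite{St}. Here these factors are $1-q^{-\sum\gamma_{S'}c(S')}T^N$ with $\gamma\ne0$, and those with $N=0$ are nonzero constants. Hence the real part of every pole of $\Delta(z^v\Phi_{\cC,K})$ is an exponent of $\Phi_{\cC,K}$.

Let $\mathcal M\subset\CC(z)$ be the $\CC[z^{\pm1}]$-module generated by those $\Phi_{\cC,K}$ whose exponents are all critical for $S$. The fractions in Corollary \ref{local} are among them. Indeed, put $\sigma_k=-\log_q|\zeta_k|$. This vector is supported on $K$, and $c(S')+\sigma\cdot e(S')=0$ for $S'\in\cC$. So every exponent equals $\sum_k\sigma_k$ and is critical.

Thus $Z_S(z)/\prod_k(1-z_k^{-1})$ lies in the localization of $\mathcal M$ at every maximal ideal. It therefore lies in $\mathcal M$, and the proposition follows.
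\end{proof}

\section{Words and Vertices}

\begin{say}
A \emph{word} is a subset $S^1\in\cS$ together with a sequence of moves $a_i\to b_i$, $1\le i\le\rho$, that lead successively from $S^1$ to $S_0$. Let $S^i$ be the subset to which the $i$-th move is applied.

We think of $t\in\RR_{\ge0}^\rho$ as assigning a time to each move. Let $\ell_{d,\theta}(t)$ be the sum of the $e_{d,\theta}(S^1)$ smallest times among the moves that cross $d$. Let $\ell_k$ be the sum of the $\ell_{d,\theta}$ over the factors of $J_k$, and put
\[
\ell(t)=\min_k\ell_k(t),\qquad A(t)=\sum_i(b_i-a_i)t_i .
\]
If $t$ is non-decreasing, then with $t_0=0$ we have
\begin{equation}\label{times}
\ell_{d,\theta}(t)=\sum_i(t_i-t_{i-1})\,e_{d,\theta}(S^i).
\end{equation}
We write $L_k$ for the linear form that agrees with $\ell_k$ on non-decreasing $t$.

We call $t$ \emph{admissible} if $t_i\le t_{i'}$ whenever $i<i'$ and the two moves have an endpoint in common. Adjacent moves with no common endpoint can be interchanged. So if $t$ is admissible, we can reorder the word to make $t$ non-decreasing.
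\end{say}

\begin{say}\label{ties}
The function $\ell$ is a minimum of finitely many integral linear forms. Let $\cV(t)$ be the space of all $v\in\RR^\rho$ such that, for $\eta$ near $0$, the point $t+\eta v$ lies in $\RR_{\ge0}^\rho$ and $\ell(t+\eta v)$ is affine in $\eta$. Equivalently, $v_i=0$ whenever $t_i=0$, and all the forms that are minimal at $t$ agree on $v$.

Call $k$ \emph{active} at $t$ if $\ell_k(t)=\ell(t)$. Let $I_{d,\theta}$ be a factor of an active $J_k$, and put $j=e_{d,\theta}(S^1)$. Suppose that $j\ge1$ and that, among the moves crossing $d$, the $j$-th and $(j+1)$-st smallest times are equal. We then call the set of moves that cross $d$ and have this time a \emph{tie}. The forms that are minimal at $t$ correspond to the choice of an active $k$ and, in each of its ties, of the members to be counted.

Hence, for non-decreasing $t$, a vector $v$ lies in $\cV(t)$ if and only if
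\begin{enumerate}
\item $v_i=0$ whenever $t_i=0$;
\item $v$ is constant on every tie;
\item $L_k(v)$ is the same for all active $k$.
\end{enumerate}
The common value in (3) is the derivative $\partial_v\ell(t)$.
\end{say}

\begin{defi}
A \emph{vertex} is a word together with a primitive integral vector $t$ such that $0<t_1\le\dots\le t_\rho$, $\ell(t)>0$ and $\cV(t)=\RR t$. Let $\cP_S$ be the finite set of pairs $(A(t),\ell(t))$ over all vertices with $S^1\le S$.
\end{defi}

\begin{prop}\label{vertex}
If $\alpha$ is critical for $S$, then $\alpha=-A/N$ for some $(A,N)\in\cP_S$.
\end{prop}

\begin{proof}
Say that $t$ is \emph{balanced} for a word if $t$ is admissible, $\ell(t)>0$, and
\[
A(v)+\alpha\,\partial_v\ell(t)=0\quad\text{for all }v\in\cV(t).
\]
Taking $v=t$ gives $\alpha=-A(t)/\ell(t)$. We consider only words that start at a subset $\le S$.

\emph{A balanced vector exists.} Take the data of Definition \ref{critical}. Write each step $S^a>S^{a+1}$ as a set of moves as in Definition \ref{rigid}, and give these moves the time $\gamma_1+\dots+\gamma_a$. By \eqref{times}, $\ell(t)=1$ and every $k\in K$ is active. The moves of one step that cross a $K$-cut of that step belong to a single tie. By rigidity, any $v\in\cV(t)$ therefore takes a constant value $v_a$ on the moves of the $a$-th step. Since $\sigma$ is supported on active indices,
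\begin{align*}
A(v)+\alpha\,\partial_v\ell(t)&=A(v)+\sum_k\sigma_kL_k(v)\\
&=\sum_av_a\Big(c(S^a)-c(S^{a+1})+\sigma\cdot\big(e(S^a)-e(S^{a+1})\big)\Big)=0 .
\end{align*}

\emph{Shortening the word.} Choose a word of minimal length that has a balanced vector. We claim that every balanced $t$ for this word has all $t_i>0$, and that moves with a common endpoint have distinct times.

Reorder so that $t$ is non-decreasing. If $t_1=0$, delete the first move and start at $S^2$. If two moves with a common endpoint have the same time, take such a pair as close together in the word as possible. The first of the two commutes with all moves between them, so we may make them adjacent. They are then either $a\to b$ followed by $b\to b'$, or $a\to b$ followed by $a'\to a$. Replace them by the single move $a\to b'$, respectively $a'\to b$. The new move crosses exactly those $d$ crossed by one of the old moves, and no $d$ is crossed by both old moves.

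In either case, the functions $A$ and $\ell$ of the shorter word are the restrictions of the old ones to $\{t_1=0\}$, respectively to $\{t_i=t_{i+1}\}$. So the new space $\cV(t)$ is contained in the old one, and $t$ is still balanced. This contradicts minimality and proves the claim.

\emph{Reaching a vertex.} For this word, choose a balanced $t$ with $\dim\cV(t)$ minimal. Let $\cF$ be the closed cone of points of $\RR_{\ge0}^\rho$ at which all the forms that are minimal at $t$ remain minimal. It spans $\cV(t)$ and contains $t$ in its relative interior. On $\cF$ we have $A+\alpha\ell=0$, so $\cF\cap\{\ell=\ell(t)\}$ is a compact polytope. For $t'\in\cF$ we have $\cV(t')\subset\cV(t)$, and the inclusion is strict on the relative boundary. Hence the admissible points of the polytope are balanced.

The admissible points form a closed subset of the polytope, and by the claim they also form an open subset. So every point of the polytope is balanced. By minimality of $\dim\cV(t)$, the polytope is a single point, that is, $\cV(t)=\RR t$. This line is rational. After scaling and reordering, $t$ is a vertex.
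\end{proof}

\section{Monodromy Eigenvalues}

In this section we fix $S$ and work over $\CC$, above the open set $G_S$.

\subsection{A positivity lemma}

\begin{say}\label{fan}
Let $\Sigma$ be the cone complex of the boundary of $W$. It has a ray with primitive generator $[S']$ for each $S'$ with $S_0<S'\le S$, and a cone for each chain. The order of $I_{d,\theta}$ is the function on $\Sigma$ that is linear on cones and equals $e_{d,\theta}(S')$ at $[S']$.

For a word, the map $t\mapsto\sum(t_i-t_{i-1})[S^i]$ identifies the non-decreasing vectors $t$ with the cone of the chain $S^1>\dots>S^\rho$, and it respects the lattices. By \eqref{times}, we may write $\ell_{d,\theta}$, $\ell_k$ and $\ell$ for the orders of $I_{d,\theta}$, $J_k$ and $\fa$ on all of $\Sigma$.

Let $\Sigma'$ be a smooth subdivision of $\Sigma$ on whose cones $\ell$ is linear. We may require any given rational ray to be one of its rays. It defines a proper birational toroidal morphism $W'\to W$, where $W'$ is smooth with simple normal crossings boundary \cite{KKMS}. The ideal $\fa\cO_{W'}$ is invertible. Denote by $E_\tau$ the open stratum of $W'$ for a cone $\tau\in\Sigma'$.

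If the relative interior of $\tau$ lies in that of the cone of $\cC$, then $E_\tau$ is a torus bundle over $E_\cC^\circ$ with fiber dimension $\#\cC-\dim\tau$. By Corollary \ref{euler},
\begin{equation}\label{nonneg}
\chi(E_\tau)\ge0\quad\text{for all }\tau,
\end{equation}
and $\chi(E_\tau)=1$ if $\tau$ has full dimension in the cone of a word.

A \emph{positive function} is a constructible function $\varphi=\sum a_\tau\one_{E_\tau}$ with all $a_\tau\ge0$. Direct images of constructible functions are defined by taking Euler characteristics of fibers. We use the standard fact that nearby cycles, of sheaves and of constructible functions, commute with proper direct image \cite{Sch}.
\end{say}

\begin{lemm}\label{positive}
Let $g:W'\to Y'$ be proper. Let $D_1,\dots,D_p$ be effective Cartier divisors on $Y'$ whose pullbacks are supported on the boundary, with orders $r_1,\dots,r_p$ on $\Sigma'$. Let $\varphi=\sum a_\tau\one_{E_\tau}$ be a positive function that involves only cones on which all $r_j$ vanish.

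Suppose that $a_\tau>0$ for some $\tau$, and that $\tau'\supset\tau$ is a cone with $p$ additional rays such that $\chi(E_{\tau'})>0$. Suppose also that the matrix of values of $r_1,\dots,r_p$ on these $p$ rays is invertible. Then $g_*\varphi\ne0$.
\end{lemm}

\begin{proof}
If $p=0$, then $\int\varphi\,d\chi>0$ by \eqref{nonneg}, and we are done. So let $p\ge1$. Each ray $\nu$ of $\Sigma'$ gives a vector $r(\nu)\in\ZZ_{\ge0}^p$. Choose $\omega\in\ZZ_{>0}^p$ in the interior of the cone spanned by the vectors of the $p$ additional rays. We require that $\omega$ lie in no proper subspace spanned by vectors $r(\nu)$.

Let $y\in D_1\cap\dots\cap D_p$, and let $f_1,\dots,f_p$ be equations for these divisors near $y$. For a constructible function on $Y'$ or $W'$, and a point equal to $y$ or lying over $y$, take the Euler integral of the function over
\[
\{f_1=\delta^{\omega_1},\dots,f_p=\delta^{\omega_p}\}\cap(\text{a small ball around the point}),\qquad 0<|\delta|\ll1 .
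\]
Call this operation $\Psi$. It is the nearby cycle operation for $\delta$ after base change along $\delta\mapsto\delta^\omega$, so it commutes with $g_*$.

We compute $\Psi\one_{E_\upsilon}$ at a point of $E_{\upsilon'}$ over $y$, where all $r_j$ vanish on $\upsilon$. The value is zero unless $\upsilon\subset\upsilon'$. Suppose that $\upsilon\subset\upsilon'$. On the closure of $E_\upsilon$, each $f_j$ is a unit times a monomial in the coordinates attached to the rays of $\upsilon'$ outside $\upsilon$. Let $Q$ be the matrix of exponents.

If $\rank Q<p$, some Laurent monomial in the $f_j$ is a unit and equals a nonzero power of $\delta$. The set above is then empty. If $\rank Q=p$, a change of coordinates removes the units. When $Q$ has more than $p$ columns, a circle acts on the set with finite stabilizers, and the value is zero. When $Q$ is square, the value is $|\det Q|$ if $\omega$ lies in the cone spanned by its columns, and zero otherwise.

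Consequently $\Psi\varphi$ is the restriction to $g^{-1}(y)$ of a positive function $\varphi'$ that does not depend on $y$ or on the $f_j$. This function is supported over $D_1\cap\dots\cap D_p$, and its coefficient at $\tau'$ is positive. If $g_*\varphi=0$, then $g_*\varphi'=0$, and so $\int\varphi'\,d\chi=0$. This contradicts \eqref{nonneg} and $\chi(E_{\tau'})>0$.
\end{proof}

\subsection{The eigenvalues of a vertex}

\begin{prop}\label{eigenvalue}
Let $(A,N)\in\cP_S$ and $\lambda^N=1$. Then $\lambda$ is a monodromy eigenvalue of $\fa$ at some point of $G_S$.
\end{prop}

\begin{proof}
Let $t$ be a vertex with $\ell(t)=N$, for a word of length $\rho$. Choose $\Sigma'$ so that $t$ spans one of its rays. Let $Y$ be the normalized blowup of $G_S$ along $\fa$, and let $g:W'\to Y$ be the induced map.

\emph{Step 1: the multiplicity of $\lambda$.} For each $S'\le S$ such that $C_{S'}$ is not in the zero locus of $\fa$, choose a word starting at $S'$. Choose a cone $\tau(S')\in\Sigma'$ of full dimension in the cone of this word. For $S'=S_0$ it is the zero cone. The function $\ell$ vanishes on $\tau(S')$.

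By Proposition \ref{resolution} and Corollary \ref{euler}, $E_{\tau(S')}$ is a product of $C_{S'}$ with a variety of Euler characteristic $1$. So, off the exceptional divisor, the class of the constant sheaf on $Y$ is the direct image of the sum of the classes of the constant sheaves on the $E_{\tau(S')}$, extended by zero.

We apply A'Campo's local computation \cite{AC} to these sheaves. For a monomial function on the complement of a normal crossings divisor, the alternating multiplicity of $\lambda$ in the nearby cycles vanishes at points lying on two or more components. At a point lying on a single component, where the function has order $N'>0$, it is $1$ if $\lambda^{N'}=1$ and $0$ otherwise. Hence the alternating multiplicity of $\lambda$ on the stalks of the nearby cycles on $Y$ is $g_*\varphi$, where
\[
\varphi=\sum_{S'}\sum_\nu\one_{E_{\tau(S')+\nu}} .
\]
Here $\nu$ runs over the primitive ray generators such that $\tau(S')+\nu$ is a cone of $\Sigma'$, $\ell(\nu)>0$ and $\lambda^{\ell(\nu)}=1$. This is a positive function, and the ray of $t$ occurs in it. It suffices to prove that $g_*\varphi\ne0$.

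\emph{Step 2: ideals on $Y$ that cut out the vertex.} Let $\fb$ be a product of ideals $I_{d,\theta}$, and let $\beta$ be a positive integer. Suppose that the order of $\fb$ is at least $\beta\ell$ everywhere on $\Sigma$. Then $\fb\cO_{W'}\subset\fa^\beta\cO_{W'}$. Since $Y$ is normal, $\fr=\fb\fa^{-\beta}\cO_Y$ is an ideal on $Y$. Its pullback to $W'$ is invertible and supported on the boundary.

Choose a cone $\tau'\in\Sigma'$ of dimension $\rho$ that lies in the cone of the word and has $t$ as a ray. On $\tau'$ we have $\ell=L_{k_0}$ for some $k_0$ that is active at $t$. We use two kinds of pairs $(\fb,\beta)$.

First, for each active $k$, take $(J_k,1)$. On $\tau'$ the order of $\fr$ is $L_k-L_{k_0}$.

Second, consider a tie belonging to a factor $I_{d,\theta}$ of an active $J_k$, and write $J_k=I_{d,\theta}J'$. Let $\delta_1,\delta_2,\dots$ be the time coordinates of the moves that cross $d$, in the order of the word, and put $j=e_{d,\theta}(S^1)$. For all $a,b\ge1$ such that the positions $j-b+1,\dots,j+a$ belong to the tie, take
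\[
\fb=I_{d,\theta-a}^{\,b}\,I_{d,\theta+b}^{\,a}\,(J')^{a+b},\qquad\beta=a+b .
\]
Since $e_{d,\theta}$ is convex in $\theta$, the order of $\fb$ is at least $\beta\ell_k\ge\beta\ell$ on $\Sigma$. On $\tau'$ the order of $\fr$ is
\[
b(\delta_{j+1}+\dots+\delta_{j+a})-a(\delta_{j-b+1}+\dots+\delta_j)+(a+b)(L_k-L_{k_0}).
\]

All these linear forms vanish at $t$. A vector on which they all vanish is constant on every tie and gives the same value to all active $L_k$. By \ref{ties}, it lies in $\cV(t)=\RR t$. So we can choose $p=\rho-1$ of these ideals, $\fr_1,\dots,\fr_p$, whose orders $r_1,\dots,r_p$ are linearly independent on $\tau'$. The matrix of their values on the rays of $\tau'$ other than $t$ is invertible.

\emph{Step 3: conclusion.} Let $Y'$ be the blowup of $Y$ along $\fr_1\cdots\fr_p$. The $\fr_j$ define effective Cartier divisors on $Y'$, and $g$ lifts to a proper map $g':W'\to Y'$. Let $Y^*\subset Y$ be the complement of the zero locus of $\fr_1\cdots\fr_p$. The map $Y'\to Y$ is an isomorphism over $Y^*$.

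Let $\varphi_1$ be the product of $\varphi$ with the indicator function of $g^{-1}(Y^*)$. It is obtained from $\varphi$ by discarding the cones on which some $r_j$ is nonzero, so the ray of $t$ still occurs in it. We have $\chi(E_{\tau'})=1$ by \ref{fan}. Lemma \ref{positive} gives $g'_*\varphi_1\ne0$. Hence $g_*\varphi$ is nonzero at some point of $Y^*$.
\end{proof}

\section{Statements of the Main Results and Their Proofs}

\begin{theo}
Theorem \ref{main} holds for $C=C_S$ with $\cP=\cP_S$.
\end{theo}

\begin{proof}
(1) By Proposition \ref{eigenvalue}, every $N$-th root of unity is an eigenvalue at some point of a cell $C_{S'}$ with $S'\le S$. The group $B$ preserves $\fa$, so it is an eigenvalue at every point of $C_{S'}$. The closure of this cell contains $C_S$.

(2) This follows from Propositions \ref{poles} and \ref{vertex}.

(3) The resolution $W'$ is defined over $\ZZ$. Apply to it the resolution formulas for the zeta functions \cite{De,DL,VZ}. By \ref{chart} and Proposition \ref{resolution}, we obtain a single rational function $Z(q,T)$. Its numerator lies in $\ZZ[q^{\pm1},T]$, and its denominator is a product of factors $1-q^{-a}T^b$ with $a>0$ and $b\ge0$. Igusa's zeta functions are its specializations at prime powers $q$, and the motivic zeta function is its specialization at $q=\LL$. The topological zeta function is $\lim_{q\to1}Z(q,q^{-s})$.

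Write $Z(q,T)$ in lowest terms. Suppose that an irreducible factor of $1-q^{-a}T^b$, with $b>0$, remains in the denominator. For all but finitely many prime powers $q$ it then gives a pole with real part $-a/b$. By (2), $a/b=A/N$ for some $(A,N)\in\cP_S$. By unique factorization in $\ZZ[q^{\pm1},T]$, we can therefore write $Z(q,T)$ with a denominator made only of factors with $b=0$ and factors with such ratios $a/b$. The factors with $b=0$ are units in the completed Grothendieck ring, and they contribute no pole in $s$ to the limit $q\to1$. This proves (3).
\end{proof}

The global zeta functions are linear combinations of the local ones, so the global conjecture follows as well. We close with the affine form of the result.

\begin{coro}\label{ladder}
Let $X$ be a generic matrix, and let $X_{a,b}$ be its upper left $a\times b$ submatrix. Let $a_1\le\dots\le a_p$ and $b_1\ge\dots\ge b_p$ be positive integers. The $p$-adic, motivic and topological monodromy conjectures hold, at every point, for every sum of products of nonzero proper ideals of minors, of arbitrary sizes, of $X_{a_1,b_1},\dots,X_{a_p,b_p}$.
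\end{coro}

\begin{proof}
Put $r=a_p$, $n=a_p+b_1$ and $d_i=a_i+b_1-b_i$. Choose $S\in\cS$ with $h_{d_i}(S)=a_i$ for all $i$. In the chart \ref{chart}, the matrix $x_{[d_i]}$ consists of the first $a_i$ columns and the last $b_i$ rows of $(x_{ji})$. After transposing and reversing the order of the rows, it becomes $X_{a_i,b_i}$. Its ideal of minors of size $j$ is $I_{d_i,a_i-j}$. Variables that do not occur in the ideal affect neither the zeta functions nor the eigenvalues. So Theorem \ref{main} applies on $U_S$.
\end{proof}

Taking one ideal of minors for each submatrix, and forming their sum, gives the mixed one-sided ladder determinantal ideals. These are the ideals of the vexillary matrix Schubert varieties \cite{Fu}.

\end{document}
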